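\documentclass[aps,onecolumn,notitlepage]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\PT}{\mathrm{PT}}
\newcommand{\PA}{\mathrm{PA}}

\begin{document}
\title{Parallel tempering matches population annealing in measuring free energy on every landscape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of the Edwards-Anderson spin glass suggest that parallel tempering and population annealing measure the absolute free energy about equally well. We prove a comparison that holds for every finite system and every reversible local dynamics, with no assumption on mixing times. The product of work and variance for parallel tempering is bounded by that for population annealing, up to explicit corrections that vanish as the swap rate and the number of replicas per temperature grow. One replica per temperature suffices, up to a constant factor, if each single reweighting step of population annealing has small variance. The limiting cost of parallel tempering is an effective resistance, and this resistance is a lower bound for population annealing. We also give finite-time bounds from an infinite-temperature start, show that $O(\sqrt N)$ temperatures suffice for $N$ spins, and exhibit a landscape on which parallel tempering is exponentially more efficient than every cooling schedule.
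\end{abstract}

\maketitle

\section{INTRODUCTION}
The free energy is not the thermal average of an observable, so a Monte Carlo simulation has to assemble it from ratios of partition functions. These ratios can be measured by exponential averaging \cite{Zwanzig} or by the acceptance ratio method \cite{Bennett}. If independent equilibrium samples are supplied, the number required is well understood \cite{SVV,Guo}. In a spin glass, however, nearly all the effort goes into producing the samples. The practical question is which sampling algorithm gives the smallest error for a given number of sweeps.

The two usual candidates are parallel tempering (PT) \cite{Geyer,HN} and population annealing (PA) \cite{HI,Machta}, a form of sequential Monte Carlo. Wang \cite{Wang} found numerically that exponential averaging along a PT run is about as accurate as PA for the three-dimensional Edwards-Anderson model with $L\le10$, although PT used far fewer temperatures. Existing theory covers restricted settings. Machta and Ellis compared the two algorithms on a two-well model \cite{ME}, and Refs.~\cite{WMK,Weigel} analyze the errors of PA. Syed \emph{et al.} showed that the two estimators have the same law if local moves decorrelate the energy perfectly \cite{Syed}. Patel, Campbell and Bouchard-C\^ot\'e showed that several annealing estimators share one asymptotic variance in the limit of dense schedules, under mixing assumptions \cite{Patel}. There are also separate bounds for PT \cite{Woodard,Rudzis} and for sequential Monte Carlo \cite{LeFay} in terms of spectral gaps. Two separate upper bounds do not tell us which algorithm is better on a given sample, and the gaps of a spin glass are unknown.

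Here we bound the variance of PT directly by the variance of PA on the same sample. To our knowledge, no such comparison was known without a mixing assumption. The idea is that the functions describing how errors propagate through a PA run also define a flow in the state space of PT. The noise that PA creates in its sweeps pays for the part of the flow carried by local moves. The noise it creates in resampling, together with the variance of the weights, pays for the part carried by swaps. We use standard tools: the variational formula for the variance of a reversible chain \cite{KV}, Thomson's principle \cite{DS}, and the martingale analysis of sequential Monte Carlo \cite{DelMoral,Chopin,CDG}. Flows between Gibbs states have been used before to bound the error of annealing from above \cite{He}. We go in the opposite direction and extract a flow from the annealing algorithm.

Section~\ref{model} defines the algorithms and proves three lemmas. Section~\ref{result} contains the comparison theorems, and Sec.~\ref{conclusion} discusses their scope.

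\section{MODELS AND METHODS}
\label{model}
\subsection{The model and the local dynamics}
Our main example is the Edwards-Anderson (EA) model, $H=-\sum_{\langle ij\rangle}J_{ij}s_is_j$, with $N$ Ising spins on a cubic lattice and arbitrary fixed couplings. More generally, let $H$ be any function on a finite set. Let $\pi_0$ be a strictly positive distribution that can be sampled directly; for spins it is uniform. Fix a ladder $0=\beta_0\le\beta_1\le\dots\le\beta_K$ and put
\begin{equation}
z_k=\pi_0(e^{-\beta_kH}),\qquad \pi_k=\frac{\pi_0e^{-\beta_kH}}{z_k},\qquad w_k=\frac{\pi_{k+1}}{\pi_k}.
\end{equation}
For spins, $-\beta_KF=N\ln2+\ln z_K$. We write $\|f\|_k^2=\pi_k(f^2)$, and call $f$ centered at level $k$ if $\pi_k(f)=0$. Let
\begin{equation}
\chi_k^2=\|w_k-1\|_k^2,\qquad \chi^2=\max_{k<K}\chi_k^2,\qquad X=\sum_{k<K}\chi_k^2 .
\end{equation}

At each level $1\le k<K$ the local dynamics is a continuous-time chain with generator $\cL_k$, reversible with respect to $\pi_k$. One unit of its time is one sweep. An example is the Metropolis algorithm with each spin updated at rate one. The Dirichlet form is $\cE_k(g)=-\pi_k(g\cL_kg)$. At level $0$ we use independent draws, so $\cL_0g=\pi_0(g)-g$ and $\cE_0(g)=\Var_{\pi_0}g$.

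A schedule assigns $\theta_k\ge0$ sweeps to level $k$. We fix $\theta_0=2$ and put $\Theta=\sum_{k<K}\theta_k$. We also put $P_k=e^{\theta_k\cL_k}$ for $k\ge1$, and $P_0g=\pi_0(g)$.

\subsection{The free energy estimator}
Exponential averaging estimates $z_{k+1}/z_k$ by an average of $e^{-(\beta_{k+1}-\beta_k)H}$ over configurations at level $k$, and multiplies the results. Thus $\hat z_K/z_K=\prod_{k<K}\hat Q_k$, where $\hat Q_k$ is the corresponding average of $w_k$. The unknown normalization of $w_k$ enters only the analysis.

As in Ref.~\cite{Wang}, the work $W$ is the number of sweeps, so swaps and resampling are not counted. The \emph{cost} of an algorithm is
\begin{equation}
C=\lim_{W\to\infty}W\,\Var(\hat z_K/z_K),
\end{equation}
with the lower limit understood if necessary. To leading order, $C/W$ is the variance of the estimate of $\beta_KF$.

\subsection{Measuring free energy in population annealing}
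PA starts with $R$ independent draws from $\pi_0$. At level $k$ it records the population average $\hat Q_k$ of $w_k$, resamples $R$ replicas with expected multiplicities proportional to $w_k$, and evolves them independently with $P_{k+1}$. Its work is $W=R\Theta$. This charges two sweeps for an initial draw instead of one, a relative change of $1/\Theta$. We allow any resampling rule for which every $\hat Q_k\to1$ in probability as $R\to\infty$.

Given $j\le K$ and centered functions $\phi_0,\dots,\phi_{j-1}$, define backward in $k$
\begin{equation}
\eta_j=0,\qquad u_k=\phi_k+w_k\eta_{k+1},\qquad \eta_k=P_ku_k .
\label{back}
\end{equation}
Since $\pi_kw_k=\pi_{k+1}$, both $u_k$ and $\eta_k$ are centered at level $k$, and $\eta_0=0$. We use two choices of $\phi$.
\begin{itemize}
\item \emph{Full choice:} $\phi_k=w_k-1$ for all $k<j$. Define
\begin{equation}
V_j^{s}=\sum_{k<j}\big(\|u_k\|_k^2-\|\eta_k\|_k^2\big),\qquad V_j^{r}=\sum_{k<j}\|\eta_k\|_k^2,\qquad V_j=V_j^s+V_j^r .
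\end{equation}
These are the noise from sweeps, the noise from multinomial resampling, and their sum. The functions $h_k=1+\eta_k$ satisfy $h_0=h_j=1$ and $h_k=P_k(w_kh_{k+1})\ge0$. An omitted index $j$ means $j=K$.
\item \emph{Single-step choice:} $\phi_{j-1}=w_{j-1}-1$ and all other $\phi_k=0$. Define $\nu_j=\sum_{k<j}\|u_k\|_k^2$ and $\nu=\max_{j\le K}\nu_j$. Note that $\nu\ge\chi^2$.
\end{itemize}
With multinomial resampling, $\nu_j/R$ is the asymptotic variance of the single factor $\hat Q_{j-1}$ \cite{DelMoral,Chopin}. Hence $\nu$ can be measured from repeated PA runs. The proofs use only its definition.

\begin{lemma}\label{lem:pa}
(a) With multinomial resampling, $C_\PA=\Theta V$, and $\Var(\hat z_K/z_K)\ge(1-1/R)^{K-1}V/R$ for every $R$. With any allowed resampling rule, $C_\PA\ge\Theta V^s$.

(b) For any choice of $\phi$ in Eq.~(\ref{back}), let $f_k=u_k-\eta_k$ and $r_k=\|u_k\|_k^2-\|\eta_k\|_k^2$. Then for every function $g$,
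\begin{equation}
\pi_k(f_kg)^2\le\tfrac12\,r_k\,\theta_k\cE_k(g).
\label{local}
\end{equation}
\end{lemma}

\begin{proof}
Part (a) follows the standard analysis \cite{DelMoral,CDG}. Let $Y_k=\prod_{l<k}\hat Q_l$, and let $\gamma_k$ be $Y_k$ times the empirical measure at level $k$ after the sweeps. Given the past, the mean of $\gamma_k$ is $\tilde\gamma_k=(\gamma_{k-1}w_{k-1})P_k$. With the full choice, $\gamma_k(1+u_k)$ is therefore a martingale with mean one that ends at $\hat z_K/z_K$. Its initial variance is $\|u_0\|_0^2/R$.

With multinomial resampling, its $k$th increment has conditional variance
\[
\frac1{2R}\sum_{x,y}\tilde\gamma_k(x)\tilde\gamma_k(y)\,[u_k(x)-u_k(y)]^2 .
\]
The measure $\tilde\gamma_k$ is bounded and tends to $\pi_k$, which gives $C_\PA=\Theta V$. Keeping only pairs of distinct replicas shows that the conditional mean of $\gamma_k(x)\gamma_k(y)$ is at least $(1-1/R)\tilde\gamma_k(x)\tilde\gamma_k(y)$. By induction, $\E\,\tilde\gamma_k(x)\tilde\gamma_k(y)\ge(1-1/R)^k\pi_k(x)\pi_k(y)$. This gives the bound at finite $R$.

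For a general rule, split each increment into a resampling part and a sweep part, which are orthogonal. The sweep part has variance $R^{-1}\E[Y_k\gamma_k^-(v_k)]$. Here $v_k=P_k(u_k^2)-(P_ku_k)^2$, and $\gamma_k^-$ is $Y_k$ times the empirical measure just before the sweeps. We have $\E\gamma_k^-(v_k)=\pi_k(v_k)=r_k$. Also $Y_k$ is bounded and tends to one in probability. Summing over $k$ gives $C_\PA\ge\Theta V^s$.

For (b), the case $k=0$ is the Cauchy-Schwarz inequality, because $\theta_0=2$. For $k\ge1$, expand $u_k$ in orthonormal eigenfunctions of $-\cL_k$, with coefficients $c_n$ and eigenvalues $\lambda_n$. Then
\[
\pi_k(f_kg)^2\le\cE_k(g)\sum_{\lambda_n>0}\frac{(1-e^{-\theta_k\lambda_n})^2}{\lambda_n}c_n^2
\le\cE_k(g)\,\frac{\theta_k}2\sum_n(1-e^{-2\theta_k\lambda_n})c_n^2 .
\]
The second step is $\tanh y\le y$ with $y=\theta_k\lambda_n/2$. The last sum equals $r_k$.
\end{proof}

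\subsection{Measuring free energy in parallel tempering}
PT keeps $m$ replicas $x_{k,1},\dots,x_{k,m}$ at each level $k<K$. The ordinary algorithm has $m=1$. A replica at level $k$ evolves with generator $\theta_k\cL_k$, so a run of duration $t$ has work $W=m\Theta t$. Each pair of replicas at adjacent levels attempts a Metropolis swap at rate $\rho/m$, where $\rho>0$. This amounts to fewer than $\rho K/\Theta$ attempts per sweep. An attempt takes $O(1)$ operations, whereas a sweep of the EA model takes order $N$.

The process is reversible with respect to the product of the $\pi_k$. It is irreducible, since any configuration can be drawn at level $0$ and carried to any level by swaps. Write
\[
[f]_k=\frac1m\sum_if(x_{k,i}),\qquad Q_k=[w_k]_k .
\]
The estimator of Ref.~\cite{Wang} takes $\hat Q_k$ to be the time average of $Q_k$. We denote its cost by $C_\PT$.

We also need the process restricted to the levels below $j$. Let $\E$ now denote the expectation in the product measure. The Dirichlet form of the restricted process is
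\begin{align}
\cD_j(G)&=\sum_{k<j}\sum_i\theta_k\,\E\,\cE_k^{(i)}(G)+\frac\rho m\sum_{1\le k<j}\sum_{i,i'}\E\,\cS_k^{(i,i')}(G),\\
\cS_k(G)&=\frac12\sum_{x,y}\frac{\pi_k(x)\pi_k(y)}{\max\{w_{k-1}(x),w_{k-1}(y)\}}\,[G(x,y)-G(y,x)]^2 .
\end{align}
Here $\cE_k^{(i)}$ acts on $x_{k,i}$, and $\cS_k^{(i,i')}$ acts on $(x,y)=(x_{k-1,i},x_{k,i'})$. For a function $\Phi$ of these levels with $\E\Phi=0$, define the norm
\begin{equation}
\|\Phi\|_{*j}^2=2m\sup_G\frac{(\E\,\Phi G)^2}{\cD_j(G)} .
\end{equation}
The spectral theorem gives the following standard fact \cite{KV}. In a stationary run of duration $t$, the time average of $\Phi$ has variance at most $\|\Phi\|_{*j}^2/(mt)$, and this is asymptotically exact as $t\to\infty$. Integrating out the levels $\ge j$ in $G$ shows that $\|\Phi\|_{*K}\le\|\Phi\|_{*j}$. Linearizing the product of the $\hat Q_k$ gives
\begin{equation}
C_\PT=\Theta\,\Big\|\sum_{k<K}(Q_k-1)\Big\|_{*K}^2 .
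\label{cpt}
\end{equation}

For $\eta_k$ centered at level $k\ge1$, define
\begin{equation}
\xi_k=Q_{k-1}[\eta_k]_k-[w_{k-1}\eta_k]_{k-1},\qquad
s_k=\pi_k(w_{k-1}\eta_k^2)+(1+\chi_{k-1}^2)\|\eta_k\|_k^2 .
\end{equation}
The next lemma shows that $[f_k]_k$ is relaxed by local moves and $\xi_k$ by swaps.

\begin{lemma}\label{lem:flow}
Suppose that $f_k$ and $r_k$ satisfy Eq.~(\ref{local}). Let each $B_k$ be a function of the levels below $k$, with $\E B_k^2\le c$. Then
\begin{equation}
\Big\|\sum_{k<j}B_k[f_k]_k+\sum_{1\le k<j}B_{k-1}\xi_k\Big\|_{*j}^2\le c\Big(\sum_kr_k+\frac2\rho\sum_ks_k\Big).
\end{equation}
\end{lemma}

\begin{proof}
Applying Eq.~(\ref{local}) to the variable $x_{k,i}$ gives
\[
|\E\,B_kf_k(x_{k,i})G|\le\big(\tfrac12c\,r_k\theta_k\,\E\,\cE_k^{(i)}(G)\big)^{1/2}.
\]
Next, $\xi_k$ is the average of $w_{k-1}(x)[\eta_k(y)-\eta_k(x)]$ over the $m^2$ pairs $(x,y)=(x_{k-1,i},x_{k,i'})$. Multiplying this function by $\pi_{k-1}(x)\pi_k(y)$ makes it antisymmetric in $x$ and $y$. Its integral against $G$ over one pair is therefore
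\[
\frac12\sum_{x,y}\pi_k(x)\pi_k(y)\,[\eta_k(y)-\eta_k(x)]\,[G(x,y)-G(y,x)] .
\]
Use the Cauchy-Schwarz inequality, and bound the maximum in $\cS_k$ by a sum. The square of the integral is then at most
\[
\cS_k(G)\sum_{x,y}\pi_k(x)\pi_k(y)\,w_{k-1}(x)[\eta_k(y)-\eta_k(x)]^2=s_k\,\cS_k(G),
\]
where we used $\pi_k(w_{k-1})=1+\chi_{k-1}^2$. The factor $B_{k-1}$ does not depend on the pair, so each pair contributes at most $m^{-2}(c\,s_k\,\E\,\cS_k^{(i,i')}(G))^{1/2}$. A final Cauchy-Schwarz inequality over all terms bounds the squared pairing with $G$ by
$c\,[\sum_kr_k/(2m)+\sum_ks_k/(m\rho)]\,\cD_j(G)$.
\end{proof}

\begin{lemma}\label{lem:rem}
Let $\zeta=\max_{1\le k\le K}\|Q_{k-1}-1\|_{*k}^2$, which is finite by irreducibility. For centered $\eta_k$,
\begin{equation}
\Big\|\sum_{1\le k<j}(Q_{k-1}-1)[\eta_k]_k\Big\|_{*j}^2\le\frac\zeta m\sum_k\|\eta_k\|_k^2 .
\end{equation}
\end{lemma}

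\begin{proof}
Put $\Delta_k=\E[G\mid\text{levels}\le k]-\E[G\mid\text{levels}<k]$ and $G_k=\E\big[[\eta_k]_k\Delta_k\mid\text{levels}<k\big]$. The pairing of the $k$th term with $G$ is $\E(Q_{k-1}-1)G_k$. Its square is at most $\zeta\,\cD_k(G_k)/(2m)$.

The form $\cD_k$ is a weighted sum of squared differences across moves that do not involve level $k$. Apply the Cauchy-Schwarz inequality over level $k$ to each difference. This gives $\cD_k(G_k)\le m^{-1}\|\eta_k\|_k^2\,\cD_k(\Delta_k)$.

Now fix a move whose highest level is $l$. The differences of the $\Delta_k$ across it, for $k>l$, are orthogonal martingale increments of the difference of $G$. Hence $\sum_{k<j}\cD_k(\Delta_k)\le\cD_j(G)$. Summing over $k$ with the Cauchy-Schwarz inequality proves the claim.
\end{proof}

\section{RESULTS}
\label{result}
The price of a finite swap rate will be expressed by
\begin{equation}
\omega_j=\frac2\rho\big[(3+\chi^2)V_j+2X\big],\qquad \omega=\omega_K,\qquad \mu=1+\frac{2(2+\nu)}\rho .
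\end{equation}
As $\rho\to\infty$, $\omega\to0$ and $\mu\to1$.

\subsection{Comparison for an arbitrary sample}
We first give both algorithms the same ladder, local dynamics and schedule.

\begin{theorem}\label{thm:main}
If $\nu<m$, then
\begin{equation}
C_\PT\le\Theta\left[\sqrt{V^s+\omega}+\frac{\sqrt{\mu\nu V^r}}{\sqrt m-\sqrt\nu}\right]^2 .
\label{main}
\end{equation}
In particular, for PA with multinomial resampling,
\begin{equation}
C_\PT\le(C_\PA+\Theta\omega)\left[1+\frac{\mu\nu}{(\sqrt m-\sqrt\nu)^2}\right].
\label{main2}
\end{equation}
For every allowed resampling rule, $\limsup_{m,\rho\to\infty}C_\PT\le C_\PA$.
\end{theorem}

For example, ordinary PT with fast swaps costs at most twice as much as multinomial PA if $\nu\le1/4$, and at most $1+O(\nu)$ times as much for small $\nu$. The condition on $\nu$ concerns one temperature step at a time. The factor in Eq.~(\ref{main2}) has no other dependence on the system size, the number of temperatures or the barriers.

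\begin{proof}
Let $\phi_k$ and $\eta_k$ be centered, with $\eta_0=\eta_j=0$, and put $f_k=\phi_k+w_k\eta_{k+1}-\eta_k$. The terms $[w_k\eta_{k+1}]_k$ cancel between $[f_k]_k$ and $\xi_{k+1}$, which gives the exact identity
\begin{equation}
\sum_{k<j}[\phi_k]_k=\sum_{k<j}[f_k]_k+\sum_{1\le k<j}\xi_k-\sum_{1\le k<j}(Q_{k-1}-1)[\eta_k]_k .
\label{ident}
\end{equation}
Take $\eta_k$ from Eq.~(\ref{back}). Lemma~\ref{lem:pa}(b), Lemma~\ref{lem:flow} with $B_k=1$, and Lemma~\ref{lem:rem} give
\begin{equation}
\Big\|\sum_{k<j}[\phi_k]_k\Big\|_{*j}\le\Big(\sum_kr_k+\frac2\rho\sum_ks_k\Big)^{1/2}+\Big(\frac\zeta m\sum_k\|\eta_k\|_k^2\Big)^{1/2}.
\label{master}
\end{equation}
To bound $s_k$, note that
\begin{equation}
\pi_k(w_{k-1}\eta_k^2)=\|w_{k-1}\eta_k\|_{k-1}^2=\|u_{k-1}-\phi_{k-1}\|_{k-1}^2 .
\label{sw}
\end{equation}

First use the single-step choice. Both $\sum r_k$ and $\sum\|\eta_k\|_k^2$ are at most $\nu$. Since $\phi_{k-1}=0$ for $k<j$, Eq.~(\ref{sw}) gives $\sum s_k\le(2+\nu)\nu$. Thus $\|Q_{j-1}-1\|_{*j}\le\sqrt{\mu\nu}+\sqrt{\zeta\nu/m}$ for every $j$. Maximizing over $j$ and solving for $\zeta$, we obtain
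\begin{equation}
\zeta\le\frac{\mu\nu m}{(\sqrt m-\sqrt\nu)^2}.
\label{zeta}
\end{equation}

Now use the full choice. Equation~(\ref{sw}) is at most $2\|u_{k-1}\|_{k-1}^2+2\chi_{k-1}^2$, so
\begin{equation}
\sum_kr_k+\frac2\rho\sum_ks_k\le V_j^s+\omega_j .
\label{full}
\end{equation}
Inserting Eqs.~(\ref{zeta}) and (\ref{full}) into Eq.~(\ref{master}) with $j=K$, and using Eq.~(\ref{cpt}), proves Eq.~(\ref{main}). The Cauchy-Schwarz inequality and Lemma~\ref{lem:pa}(a) give the other two statements.
\end{proof}

\subsection{Runs of finite length}
The condition on $\nu$ can be dropped if we multiply before averaging. Let
\[
A_j=\prod_{k<j}Q_k,\qquad \Gamma=\prod_{k<K}\Big(1+\frac{\chi_k^2}m\Big)\le e^{X/m}.
\]
The \emph{product estimator} $\hat z_K'$ is defined by letting $\hat z_K'/z_K$ be the time average of $A_K$. It is computed from the same run and is unbiased in equilibrium. We denote its cost by $C_\PT'$.

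\begin{theorem}\label{thm:finite}
(a) For all $m$ and $\rho$, $\|A_j-1\|_{*j}^2\le\Gamma(V_j^s+\omega_j)$. Hence $C'_\PT\le\Gamma(C_\PA+\Theta\omega)$ for every allowed resampling rule.

(b) Let $m'\ge\max\{m,X\}$ be an integer, $n=m'K$, $\delta>0$, and $B\ge e\max_j(V_j^s+\omega_j)$. Starting from draws from $\pi_0$, the procedure below brings PT within total variation distance $\delta$ of equilibrium. Its work is at most $n^3\Theta B/(4\delta^2)+2n$.

(c) After this initialization, a run with work $W$ satisfies
\begin{equation}
\Pr\big(|\hat z_K'/z_K-1|>\epsilon\big)\le\delta+\frac{\Gamma\Theta(V^s+\omega)}{W\epsilon^2}.
\end{equation}
For the original estimator and any $0<\tau\le1/4$,
\begin{equation}
\Pr\big(|\ln(\hat z_K/z_K)|>\epsilon+\tau\big)\le\delta+\frac{C_\PT}{W\epsilon^2}+\frac{K\Theta\zeta}{W\tau}.
\end{equation}
When $\nu<m$, the constants $C_\PT$ and $\zeta$ are bounded by Eqs.~(\ref{main}) and (\ref{zeta}).
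\end{theorem}

The procedure fills the ladder from the hot end, with $m'$ replicas per level. Its choice of a linking state is adapted from Neal's linked importance sampling \cite{Neal}. Draw level $0$ directly. Then, for $j=1,\dots,K-1$, repeat the following stage $m'$ times.
\begin{itemize}
\item Run PT on the levels below $j$ for a time $t_0=n^2B/(4m'\delta^2)$. Return to a time of this run chosen with density proportional to $A_j$.
\item At each level $k<j$, choose one replica with probability proportional to $w_k$. Set aside the one from level $j-1$ for level $j$. Move each of the others into the place vacated one level above it. Fill the vacancy at level $0$ with a fresh draw.
\end{itemize}
At the end, keep the first $m$ replicas of each level.

\begin{proof}
(a) Use the full choice, so that $f_k=w_kh_{k+1}-h_k$. The function $\xi_k$ is unchanged when $\eta_k$ is replaced by $h_k=1+\eta_k$. Therefore
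\[
A_k[f_k]_k=A_k[w_kh_{k+1}]_k-A_k[h_k]_k,\qquad A_{k-1}\xi_k=A_k[h_k]_k-A_{k-1}[w_{k-1}h_k]_{k-1}.
\]
Since $h_0=h_j=1$, the sum telescopes:
\begin{equation}
A_j-1=\sum_{k<j}A_k[f_k]_k+\sum_{1\le k<j}A_{k-1}\xi_k .
\label{tele}
\end{equation}
The levels are independent, so $\E A_k^2\le\Gamma$. Apply Lemma~\ref{lem:flow} and Eq.~(\ref{full}).

(b) Suppose that a stage starts in equilibrium, and let $\bar A$ be the time average of $A_j$ during that stage. Reweight the law of the path by $\bar A$, which has mean one. By (a), with $\Gamma\le e$, this changes the law in total variation by
\[
\tfrac12\E|\bar A-1|\le\tfrac12\sqrt{B/(m't_0)}=\delta/n .
\]
Under the reweighted law, the state at the selected time has density exactly $A_j$ with respect to equilibrium. Choosing the replicas multiplies this density by $\prod_kw_k(x_{k,i_k})/(m'Q_k)$, which cancels $A_j$. Given the chosen indices, all replicas are therefore independent. The chosen replica at level $k$ has law $\pi_{k+1}$, and the others have law $\pi_k$.

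After the moves, the levels below $j$ are again in equilibrium, and the replica set aside is an independent draw from $\pi_j$. There are fewer than $n$ stages, and their errors add. Each stage uses at most $m'\Theta t_0$ sweeps, and there are $n$ fresh draws in all.

(c) At the price of $\delta$ we may assume that the run is stationary. The first bound is then Chebyshev's inequality. For the second, $\sum_k(\hat Q_k-1)$ has variance at most $C_\PT/W$, and $\sum_k(\hat Q_k-1)^2$ has mean at most $K\Theta\zeta/W$. If the latter sum is at most $\tau$, then $|\ln(1+y)-y|\le y^2$ applies to every $y=\hat Q_k-1$. The inequalities of Chebyshev and Markov finish the proof.
\end{proof}

Suppose that $K$, $X$, $\Theta$ and the PA variances $V_j$ are polynomial in $N$. Theorem~\ref{thm:finite}, with $\rho=1$ and $m=m'=1+\lceil X\rceil$, then shows that PT equilibrates and measures the free energy in polynomial time, swaps included.

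Part (a) also applies to $m=1$. On a uniform ladder with step $\Delta\beta$, extended by one step, $1+\chi_k^2=z_{k+2}z_k/z_{k+1}^2$. The product telescopes to
\begin{equation}
\Gamma=\frac{z_{K+1}}{z_K}\,\frac{z_0}{z_1}.
\label{gamma}
\end{equation}
For every EA sample $z_1\ge z_0=1$ by Jensen's inequality, so $\Gamma\le\exp(\Delta\beta\sum|J_{ij}|)$.

\subsection{Comparison across ladders}
Both costs are governed by the effective resistance between the two ends of the ladder,
\begin{equation}
\cR=\sup_g\frac{[\pi_K(g)-\pi_0(g)]^2}{\sum_{k<K}\theta_k\cE_k(g)} .
\end{equation}
It is finite, because $\cE_0$ vanishes only on constants. Let $\kappa=\max_k\theta_k\|\cL_k\|$, where the operator norm is taken in $L^2(\pi_k)$.

\begin{theorem}\label{thm:res}
The costs $C_\PA$, $C_\PT$ and $C'_\PT$ are all at least $2\Theta\cR$. Both $C_\PT$ and $C'_\PT$ tend to $2\Theta\cR$ as $m,\rho\to\infty$. Moreover, for all $m$ and $\rho$,
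\begin{equation}
C'_\PT\le2\Theta\Gamma\Big[\cR+\frac{(5+3\chi^2)K^2(2+\kappa\cR)}\rho\Big].
\label{resbound}
\end{equation}
\end{theorem}

\begin{proof}
For the full choice, $\pi_kf_k=\pi_{k+1}h_{k+1}-\pi_kh_k$. Hence $\sum_k\pi_k(f_kg)=\pi_K(g)-\pi_0(g)$. Equation~(\ref{local}) and the Cauchy-Schwarz inequality give $2\cR\le V^s$, which is the bound for PA.

For PT take $G=\sum_{k,i}g(x_{k,i})$. Swaps do not change $G$, so $\cD_K(G)=m\sum_k\theta_k\cE_k(g)$. The covariance of $G$ with either $\sum_kQ_k$ or $A_K$ is $\pi_K(g)-\pi_0(g)$. This gives the other two lower bounds.

For the upper bounds, let $g$ solve $\sum_k\pi_kf_k=\pi_K-\pi_0$ with $f_k=-\theta_k\cL_kg$. This $g$ attains the supremum, and $\cR=\sum_k\theta_k\cE_k(g)$. Equation~(\ref{local}) holds with $r_k=2\theta_k\cE_k(g)$, so $\sum r_k=2\cR$. Also $\sum_k\|f_k\|_k^2\le\kappa\cR$. Define new functions $h_k=1+\eta_k$ by
\begin{equation}
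\pi_kh_k=\pi_0+\sum_{l<k}\pi_lf_l=\pi_K-\sum_{k\le l<K}\pi_lf_l .
\label{two}
\end{equation}
Then $\eta_k$ is centered, $h_0=h_K=1$, and $f_k=w_kh_{k+1}-h_k$. So Eqs.~(\ref{ident}) and (\ref{tele}) hold for these functions.

It remains to bound $s_k$. For fixed $x$, the Gibbs probability of $x$ is log-concave in $\beta$, and hence unimodal. Put $p(x)=\min\{\pi_{k-1}(x),\pi_k(x)\}$. Then either $\pi_l(x)\le p(x)$ for all $l<k$, or $\pi_l(x)\le p(x)$ for all $l\ge k$. Use the first form of Eq.~(\ref{two}) in the first case and the second form otherwise. The Cauchy-Schwarz inequality gives
\[
U_k:=\sum_x\frac{(\pi_kh_k)(x)^2}{p(x)}\le(K+1)\Big(2+\sum_l\|f_l\|_l^2\Big)\le(K+1)(2+\kappa\cR).
\]
Both $\pi_k(w_{k-1}h_k^2)$ and $\|h_k\|_k^2$ are at most $U_k$, and $U_k\ge1$. Using $\eta_k^2\le2h_k^2+2$ in the first term of $s_k$, we get $s_k\le(5+3\chi^2)U_k$. Lemma~\ref{lem:flow} and Eq.~(\ref{tele}) now prove Eq.~(\ref{resbound}), and with it the limit of $C'_\PT$.

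For $C_\PT$, use Eq.~(\ref{master}) with the new functions. They do not depend on $m$ or $\rho$, and $\zeta$ stays bounded by Eq.~(\ref{zeta}). The right-hand side therefore tends to $\sqrt{2\cR}$.
\end{proof}

Reference~\cite{Wang} argued that longer runs compensate for fewer temperatures. Theorem~\ref{thm:res} makes this quantitative. The construction of the ladder below uses the convexity of $\ln z$, as in Ref.~\cite{SVV}.

\begin{corollary}\label{cor:few}
Take any EA sample with Metropolis dynamics, a target $\beta_K$, and $D>0$. There is a set of at most $2+(\beta_K\sum|J_{ij}|/4D)^{1/2}$ temperatures with the following property. For every PA ladder and schedule, PT on this set, with a suitable schedule, satisfies $\lim_{m,\rho\to\infty}C_\PT\le e^DC_\PA$.
\end{corollary}

For Gaussian couplings this is typically $O(\sqrt{\beta_KN/D})$ temperatures, however many PA uses.

\begin{proof}
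Let $\psi(\beta)=\ln\pi_0(e^{-\beta H})$, which is convex. Choose $0=b_0<\dots<b_q=\beta_K$ successively so that
\[
(b_{i+1}-b_i)\,[\psi'(b_{i+1})-\psi'(b_i)]=4D,
\]
except that the last product may be smaller. We have $\psi'(\beta_K)-\psi'(0)\le\sum|J_{ij}|$. The Cauchy-Schwarz inequality then gives $2(q-1)\sqrt D\le(\beta_K\sum|J_{ij}|)^{1/2}$, which is the stated count.

On each interval, $\psi$ lies at most $D$ below its chord. For $\beta=(1-\alpha)b_i+\alpha b_{i+1}$ it follows that
\[
\pi_\beta\le e^D\pi_{b_i}^{1-\alpha}\pi_{b_{i+1}}^{\alpha}\le e^D[(1-\alpha)\pi_{b_i}+\alpha\pi_{b_{i+1}}].
\]
The weight of a spin flip in the Metropolis Dirichlet form is the Gibbs probability of the higher-energy configuration of the pair. This is the same configuration at every $\beta$. Hence $\cE_\beta\le e^D[(1-\alpha)\cE_{b_i}+\alpha\cE_{b_{i+1}}]$.

Give PT the level $0$ of independent draws, followed by Metropolis levels at $b_0,\dots,b_q$, with target $\beta_K$. Divide the sweeps of each PA level $k\ge1$ between the two adjacent $b_i$ in the proportions $1-\alpha$ and $\alpha$. This preserves $\Theta$ and multiplies $\cR$ by at most $e^D$. Apply Theorem~\ref{thm:res} to both ladders.
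\end{proof}

The comparison cannot be reversed. Consider seven states $1,\dots,7$ on a path, with types $0,1,2,3,2,1,2$ in that order. A state of type $i$ has energy $-iN$ and $\pi_0$-weight proportional to $e^{-Ni(i+1)/2}$, where $N\ge5$ is an integer. Neighbors are connected by the Metropolis rates $\min\{1,\pi_\beta(y)/\pi_\beta(x)\}$. The target is $\beta_K=3$.

\begin{corollary}\label{cor:sep}
On this landscape, $C_\PA\ge e^{N/2}/50$ for every cooling ladder, schedule and allowed resampling rule. PT with $m=1$, $\rho=N^2$, $\beta_k=k/N$ and $\theta_k=1$ for $k\ge1$ has $C'_\PT=O(N)$.
\end{corollary}

\begin{proof}
The ratio of the weight of type $i+1$ to that of type $i$ is $e^{N(\beta-i-1)}$. So types $i$ and $i+1$ both have maximal weight at $\beta=i+1$.

For PT, each edge has weight at least $1/(7e)$ in the Dirichlet form at one of the values $\beta=1$, $2$, $3-1/N$. Six edges in series give $\cR\le42e$. Further, $\kappa\le4$, $\chi^2\le e^3$, and $\Gamma\le e^3$ by Eq.~(\ref{gamma}). Since $K=3N$ and $\Theta=3N+1$, Eq.~(\ref{resbound}) gives $C'_\PT=O(N)$.

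For PA, let $g_k$ be the indicator of $\{4,5,6,7\}$ if $\beta_k\le5/2$, and of $\{7\}$ otherwise. For $k\ge1$ only one edge is cut. Its weight is at most $e^{N(\beta_k-3)}$ in the first case and $e^{N(2-\beta_k)}$ in the second. Also $\cE_0(g_0)\le\pi_0(g_0)\le4e^{-N}$. Thus $\cE_k(g_k)\le e^{-N/2}$ for all $k$. With the full choice, summation by parts gives
\[
\sum_{k<K}\pi_k(f_kg_k)=\pi_K(g_{K-1})-\pi_0(g_0)+\sum_{1\le k<K}\pi_k\big(h_k(g_{k-1}-g_k)\big).
\]
The last sum is nonnegative, because $h_k\ge0$ and $g_{k-1}\ge g_k$. The right-hand side is therefore at least $1/7-4e^{-N}>1/10$. By Eq.~(\ref{local}), the square of the left-hand side is at most $\tfrac12V^s\Theta e^{-N/2}$. Hence $C_\PA\ge\Theta V^s\ge e^{N/2}/50$.
\end{proof}

The reason for the separation is that reaching state $7$ requires cooling followed by reheating. PT allows this and a cooling schedule does not.

\section{CONCLUSION}
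\label{conclusion}
The comparable performance of PT and PA observed in Ref.~\cite{Wang} reflects an inequality that holds sample by sample. With enough replicas and fast swaps, the cost of PT equals $2\Theta\cR$. PA cannot go below this value and can be exponentially far above it. Theorems~\ref{thm:main} and \ref{thm:finite} bound the loss at a finite number of replicas and a finite swap rate in terms of quantities that can be measured in PA. Their proofs do not use the Gibbs form of the $\pi_k$, so they apply to any sequence of positive distributions.

The results have three limits. First, the local dynamics must be reversible, which includes random-site updates but not the fixed-order sweeps of Ref.~\cite{Wang}. Second, we compare variances, so we say nothing about a PA run that is usually accurate but has a large variance caused by rare events. Third, with one replica per temperature and $\nu\ge1$ our only general bound carries the factor $\Gamma$, which can be large on a sparse ladder. We do not know whether a constant-factor comparison holds in that regime.

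\end{document}
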